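\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Forced Frequency Locking for Semilinear Hyperbolic Systems:\\
Rough Forcing, Sharp Non-Resonance and Stability}
\author{Claude}
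\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study time-periodic solutions of 1D semilinear first-order hyperbolic systems under small periodic forcing. We prove forced frequency locking for the whole class of forcings that are compatible with bounded solutions, including bounded measurable forcing and interior kicks. For strictly hyperbolic $2\times2$ systems we give a non-resonance condition which is necessary and sufficient, and we show that unbounded forcing can destroy locking but does not under global dissipativity. For a stable limit cycle of an $n\times n$ system, neither strict hyperbolicity nor non-resonance has to be assumed. In this case we prove the stability criterion conjectured by Kmit and Recke, and we show that, throughout the locking region, every solution starting near the cycle converges to a locked solution.
\end{abstract}

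\section{Introduction}

A self-sustained oscillator which is driven weakly, with a period close to its own, may adopt the period of the drive. This is forced frequency locking. Suppose that the free oscillation $u^0$ has period one and that the forcing has amplitude $\ve$ and period $T=1+\ve\tau$. After rescaling time, the locked oscillations are close to shifts $u^0(\cdot+\vp)$, and the possible shifts solve a scalar phase equation $\Phi(\vp)=\tau$.

For ODEs this is classical \cite{Adler,Lev,Loud}, and it remains true for discontinuous and Dirac-type forcing \cite{Re}. Hyperbolic PDEs are harder, because the flow does not smooth and the linearized period map is not norm continuous in the period (cf.\ \cite{HR,KR15}). The closest earlier result is due to Kmit and Recke \cite[Theorem 1.5]{KR}. It gives existence and local uniqueness of locked solutions near simple roots of the phase equation, for strictly hyperbolic $2\times2$ systems with $C^1$ forcing, under a pointwise non-resonance condition. It leaves three questions open.

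First, which discontinuous forcings destroy locking and which do not? This is asked in \cite[Remark 1.4]{KR}. Second, which non-resonance condition is really needed? Third, if $u^0$ is stable, are the locked solutions stable for $\Phi'(\vp)>0$ and unstable for $\Phi'(\vp)<0$? This is conjectured in \cite[Remarks 1.3 and 1.11]{KR}.

We answer these questions. In time scaled by $T$, the problem for $u(t,x)\in\R^n$, $x\in[0,1]$, is
\begin{equation}\label{sys}
\A_Tu+b(x,u)=\ve f(t,x),\qquad u^-=Ru^++\ve g(t),\qquad \A_T:=\frac1T\de_t+A(x)\de_x .
\end{equation}
Here $A=\diag(a_1,\dots,a_n)$, $R$ is a real matrix, and $f,g$ are 1-periodic in $t$. The boundary values are $u_j^-(t):=u_j(t,x_j)$ and $u_j^+(t):=u_j(t,1-x_j)$, with given $x_j\in\{0,1\}$. Throughout, $T\in[1/2,2]$, ``periodic'' means 1-periodic in $t$, and we assume that
\begin{equation}\label{ass}
\left.\begin{array}{l}
a_j\in C^1([0,1])\text{ has no zeros},\quad b\in C^3([0,1]\times\R^n;\R^n),\\
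u^0\text{ is a periodic $C^1$ solution of \eqref{sys} with $\ve=0$, $T=1$, and }p:=\de_tu^0\not\equiv0 .
\end{array}\right\}
\end{equation}
We often write $b(u)$ for $b(x,u)$.

\subsection{Results for periodic solutions}

Let $\T:=\R/\Z$, $\Omega:=\T\times(0,1)$ and $X:=L^\infty(\Omega;\R^n)$. We write $\|\cdot\|$ for $L^\infty$ norms and operator norms, $\|\cdot\|_1$ for $L^1$ norms, and $\ip uv:=\int_\Omega u\cdot v$. The time shifts are $[S_\vp u](t,x):=u(t+\vp,x)$. Further, $\OO:=\{S_\vp u^0:\vp\in\R\}$, and $\omega$ is the minimal period of $u^0$.

To admit rough forcing we use a weak formulation. Put
\[
A^-:=\diag((-1)^{x_j}a_j(x_j)),\quad A^+:=\diag((-1)^{x_j}a_j(1-x_j)),\quad
\A_T^*\psi:=-\tfrac1T\de_t\psi-\de_x(A\psi).
\]
A \emph{test function} is a $\psi\in C^1(\overline\Omega;\R^n)$ with $A^+\psi^+=R^\top A^-\psi^-$. A \emph{forcing} is any linear functional $F$ on the test functions. The forcing in \eqref{sys} is
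\[
F(\psi)=\ip f\psi+\int_0^1g\cdot A^-\psi^-\,dt .
\]
A \emph{periodic solution} is a function $u\in X$ such that
\begin{equation}\label{weak}
\ip u{\A_T^*\psi}+\ip{b(u)}\psi=\ve F(\psi)\quad\text{for all test functions }\psi .
\end{equation}
Clearly, such a solution can exist for some $\ve>0$ only if
\begin{equation}\label{adm}
|F|_T:=\sup\{|F(\psi)|:\ \|\psi\|_1+\|\A_T^*\psi\|_1\le1\}<\infty .
\end{equation}
We shall need nothing more than this necessary condition, normalized to $|F|_T\le1$ by rescaling $\ve$. Examples are given in Remark \ref{examples}.

Let $W_T:=\{v\in X:\A_Tv\in X\}$, with the graph norm, and $D_T:=\{v\in W_T:v^-=Rv^+\}$. Put $B(t,x):=\de_ub(x,u^0(t,x))$, $L_T:=\A_T+B$ and
\[
\LL_T:D_T\times\R\to X\times\R,\qquad \LL_T(v,\mu):=(L_Tv+\mu p,\ip vp).
\]
Our nondegeneracy condition is
\begin{equation}\label{H}
\LL_T\text{ is invertible for all $T$ near $1$, and }\|\LL_T^{-1}\|\text{ is bounded there.}
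\end{equation}
It is verified in Theorems \ref{sharp} and \ref{dyn}. By Lemma \ref{reg} it implies that there is a unique test function $u^*$ with
\begin{equation}\label{adj}
\A_1^*u^*+B^\top u^*=0,\qquad \ip p{u^*}=1 .
\end{equation}
As in \cite{KR}, the phase function and the locking cones are
\[
\Phi(\vp):=-F(S_\vp u^*),\qquad
K(\ve_0,\tau_0):=\{(\ve,1+\ve\tau):0<\ve<\ve_0,\ |\tau-\tau_0|<\ve_0\}.
\]

\begin{theorem}\label{main}
Suppose \eqref{ass} and \eqref{H}. There exist $\rho,\delta,C>0$ such that, whenever $\ve>0$, $\eta:=\ve+|T-1|\le\rho$ and $|F|_T\le1$, there are $\omega$-periodic $C^1$ maps $\hat u:\R\to X$ and $\la:\R\to\R$ with the following properties.

(i) {\bf asymptotics:} $\|\hat u(\vp)-S_\vp u^0\|\le C\ve$ for all $\vp$, and $\big\|\la-\frac{T-1}T+\ve\Phi\big\|_{C^1}\le C\ve\eta$.

(ii) {\bf all locked solutions:} Call a periodic solution $u$ \emph{locked} if $\dist(u,\OO)<\delta$. Then $\hat u$ maps the zeros of $\la$ in $\R/\omega\Z$ bijectively onto the locked solutions.

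(iii) {\bf locking region:} Let $\tau=(T-1)/\ve$. A locked solution exists if $\min\Phi+C\ve\le\tau\le\max\Phi-C\ve$, and only if $\min\Phi-C\ve\le\tau\le\max\Phi+C\ve$.

\smallskip\noindent
Now fix $F$ with $|F|_T$ bounded for $T$ near $1$. Let $\Phi(\vp_0)=\tau_0$ and $\Phi'(\vp_0)\ne0$, and let $\tau\mapsto\vp_\tau$ be the local inverse of $\Phi$ with $\vp_{\tau_0}=\vp_0$.

(iv) {\bf existence and local uniqueness:} There exist $\ve_0,\delta_1,M>0$ such that for $(\ve,T)\in K(\ve_0,\tau_0)$ there is exactly one periodic solution $u=u_{\ve,T}$ with $\|u-S_{\vp_0}u^0\|<\delta_1$. It satisfies $\|u_{\ve,T}-S_{\vp_\tau}u^0\|\le M\ve$.

(v) {\bf regularity and continuous dependence:} If $F$ is given by continuous $f,g$, then $u_{\ve,T}$ is continuous and depends continuously on $(\ve,T)$ in $X$. If $f,g$ are $C^1$, then so is $u_{\ve,T}$.
\end{theorem}

The next two theorems concern the setting of \cite{KR}, without its non-resonance conditions:
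\begin{equation}\label{two}
\left.\begin{array}{l}
n=2,\ x_1=0,\ x_2=1,\ R=\left(\begin{smallmatrix}0&r_1\\r_2&0\end{smallmatrix}\right),\ a_1(x)\ne a_2(x)\text{ for all }x,\\
\text{every $C^1$ solution $v\in D_1$ of $L_1v=0$ is a multiple of $p$},\\
\text{there is a test function $u^*$ with \eqref{adj}.}
\end{array}\right\}
\end{equation}
Put
\[
\al_j(x,y):=\int_x^y\frac{dz}{a_j(z)},\qquad
e_j(t):=\exp\int_0^1\frac{B_{jj}(t+\al_j(0,x),x)}{a_j(x)}\,dx .
\]
A round trip along the two characteristics takes the time $\theta:=\al_1(0,1)-\al_2(0,1)\neq0$. The gains of one and of $m$ round trips are
\[
c(t):=r_1r_2\,\frac{e_2(t+\theta)}{e_1(t)},\qquad c^{(m)}(t):=\prod_{j=0}^{m-1}c(t+j\theta).
\]

\begin{theorem}\label{sharp}
Suppose \eqref{ass} and \eqref{two}. Then the following are equivalent.

(a) {\bf non-resonance:} There is $m\ge1$ such that $|c^{(m)}(t)|\ne1$ for all $t$.

(b) {\bf nondegeneracy:} Condition \eqref{H} holds.

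(c) {\bf locking:} For all bounded measurable $f,g$ and all $\vp_0$ with $\Phi'(\vp_0)\ne0$ there are $\ve_0,M>0$ such that for each $(\ve,T)\in K(\ve_0,\Phi(\vp_0))$ there is a periodic solution with $\dist(u,\OO)\le M\ve$.
\end{theorem}

If \eqref{adm} fails, one can still look for \emph{integrable solutions}, that is, $u\in L^1(\Omega)$ with $b(u)\in L^1(\Omega)$ and \eqref{weak}. The answer then depends on $b$ far from the cycle.

\begin{theorem}\label{unb}
Suppose \eqref{ass} and \eqref{two}, and let $f\in L^1(\Omega)$ and $g\in L^1(\T)$.

(i) {\bf destruction:} If $f$ is bounded and $g\notin L^\infty$, then $b$ can be modified outside any given ball of $u$-values so that no integrable solution exists for any $\ve>0$ and any $T$.

(ii) {\bf persistence:} Suppose that $\de_ub,\de_u^2b,\de_u^3b$ are bounded and that
\begin{equation}\label{glob}
|r_1r_2|\exp\int_0^1\Big(\sup_u\frac{\de_{u_2}b_2(x,u)}{a_2(x)}-\inf_u\frac{\de_{u_1}b_1(x,u)}{a_1(x)}\Big)dx<1 .
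\end{equation}
Let $\vp_0,\tau_0,\vp_\tau$ be as in Theorem \ref{main}. Then there are $\ve_0,\delta_1>0$ such that for $(\ve,T)\in K(\ve_0,\tau_0)$ there is exactly one integrable solution $u=u_{\ve,T}$ with $\|u-S_{\vp_0}u^0\|_1<\delta_1$. Moreover, $\|u_{\ve,1+\ve\tau}-S_{\vp_\tau}u^0\|_1\to0$ as $\ve\to0$.
\end{theorem}

\subsection{Results for the initial-boundary value problem}

Now $n$ and $R$ are arbitrary again, and the speeds may coincide or cross. We suppose that the problem is well-posed forward in time:
\begin{equation}\label{wp}
a_j>0\text{ if }x_j=0,\qquad a_j<0\text{ if }x_j=1 .
\end{equation}
Let $Y:=L^\infty((0,1);\R^n)$, write $u(t)$ for $u(t,\cdot)$, and put $\Gamma:=\{u^0(t):t\in\R\}\subset Y$. We call $u^0$ \emph{exponentially orbitally stable} if there are $C,\kappa_0>0$ with
\begin{equation}\label{orb}
\dist(u(t),\Gamma)\le Ce^{-\kappa_0t}\dist(u(0),\Gamma)\quad\text{for all }t\ge0
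\end{equation}
for every solution of \eqref{sys} with $\ve=0$, $T=1$ whose initial value is continuous, satisfies the boundary conditions and is sufficiently close to $\Gamma$.

Solutions of the forced problem on a time interval are defined by \eqref{weak} with test functions of compact support in that interval, $F$ being applied to their periodizations. They are required to be bounded on bounded intervals. Convergence and stability refer to the norms $\|u\|_{[t]}$ of $L^\infty((t,t+1)\times(0,1))$.

\begin{theorem}\label{dyn}
Suppose \eqref{ass} and \eqref{wp}, and let $u^0$ be exponentially orbitally stable. Then \eqref{H} holds. Moreover, the constants in Theorem \ref{main} and a constant $\kappa>0$ can be chosen so that the following is true for $\eta\le\rho$ and $|F|_T\le1$.

(i) {\bf phase dynamics:} Every solution $u$ on $0<t<1$ with $\|u-S_\vp u^0\|_{[0]}<\delta$ for some $\vp$ extends to all $t>0$. There is a Lipschitz function $\phi$ with $\phi(0)=\vp$ such that, with $d:=\|u-\hat u(\vp)\|_{[0]}$,
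\begin{align}
\|u-\hat u(\phi(t))\|_{[t]}&\le C\big(|\la(\phi(t))|+de^{-\kappa t}\big),\label{d1}\\
|\phi'(t)-\la(\phi(t))|&\le C\big(\eta|\la(\phi(t))|+de^{-\kappa t}\big)\quad\text{a.e.}\label{d2}
\end{align}

(ii) {\bf synchronization:} If a locked solution exists, then every $u$ as in (i) converges to a locked solution as $t\to\infty$.

(iii) {\bf phase drift:} If no locked solution exists, then
$\limsup_{t\to\infty}\big|\frac{\phi(t)}t\int_0^1\frac{ds}{\la(s)}-1\big|\le C\eta$.

(iv) {\bf stability:} Let $\vp_*$ be an isolated zero of $\la$. Then $\hat u(\vp_*)$ is asymptotically stable if $\la$ changes sign from $+$ to $-$ at $\vp_*$, and unstable otherwise. It is exponentially stable if $\la'(\vp_*)<0$. In particular, the solution $u_{\ve,T}$ of Theorem \ref{main}(iv) is exponentially stable if $\Phi'(\vp_0)>0$ and unstable if $\Phi'(\vp_0)<0$.
\end{theorem}

\subsection{Further remarks}

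\begin{remark}\label{examples}
We have $\sup_T|F|_T<\infty$ if $g$ is bounded and measurable and $f$ is a finite sum of bounded measurable functions, kicks $\nu(dt)q(x)$ and concentrated sources $q(t)\nu(dx)$, with $\nu$ a finite measure and $q\in L^\infty$. Indeed,
$\big|T^{-1}\de_t|\psi_j|+\de_x(a_j|\psi_j|)\big|\le|(\A_T^*\psi)_j|$ a.e.
Integration in $t$ bounds $\sup_x\|\psi(\cdot,x)\|_1$ by $C(\|\psi\|_1+\|\A_T^*\psi\|_1)$. Integration in $x$ then gives the same bound for $\sup_t\|\psi(t,\cdot)\|_1$.
\end{remark}

\begin{remark}\label{nonres}
The two alternative conditions of \cite{KR} read $|c(t)|\ne1$ for all $t$, and $|r_1r_2|e_2(t)\ne e_1(t)$ for all $t$. The first is (a) with $m=1$. The second implies (a) for large $m$, since
\[
c^{(m)}(t)=\frac{e_2(t+m\theta)}{e_2(t)}\prod_{j=0}^{m-1}\frac{r_1r_2\,e_2(t+j\theta)}{e_1(t+j\theta)} .
\]
Hence Theorems \ref{main} and \ref{sharp} contain \cite[Theorem 1.5]{KR}. For irrational $\theta$, condition (a) is the single inequality
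\[
|r_1r_2|\ne\exp\int_\Omega\Big(\frac{B_{11}}{a_1}-\frac{B_{22}}{a_2}\Big).
\]
Indeed, for $r_1r_2\ne0$ this inequality says that $\int_\T\log|c|\ne0$. The function $m^{-1}\log|c^{(m)}|$ has this integral as its mean, and converges to it uniformly by Weyl's equidistribution theorem.
\end{remark}

\begin{remark}
Dirac pulses at the boundary behave differently from the ODE case \cite{Re}. Let $n=2$ as in Theorem \ref{sharp}(a), let $b$ be bounded, $|r_1r_2|<1$ and $f=0$, and let $g$ be a singular measure. Interpret solutions as delta waves in the sense of Rauch and Reed \cite{RR}. This means $u=z+\ve\nu$, where the singular measure $\nu$ solves $\A_T\nu=0$, $\nu^-=R\nu^++g$, and $b(u):=b(z)$. Then $z$ solves the unforced problem, so Theorem \ref{main}(iii) with $F=0$ excludes periodic $z$ near $\OO$ for small $T-1\ne0$. Thus there is no locking cone, whatever the formal function $\Phi$ predicts.
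\end{remark}

\begin{remark}
The necessity of (a) is proved with a measurable boundary forcing taking two values. We do not claim it for smooth forcing. For unstable cycles of general $n\times n$ systems we give no explicit form of \eqref{H}, and quasilinear systems are not treated.
\end{remark}

\begin{remark}
The reduction near $\OO$, the smoothing by transversal characteristics and the use of Nikolskii's criterion follow \cite{KR,KR15}. That nondegeneracy forces extra smoothness of $u^0$ is an idea of Dancer \cite{Dancer}. Conditions of type (a) are classical for weighted shift operators \cite{Ant}, and iterated non-resonance conditions appear for a regularity problem in \cite{KR26}. The principle that the sign of a scalar bifurcation function determines the dynamics is due to de Oliveira and Hale \cite{OH}. Our proofs allow rough forcing because the phase shift acts on $u^0$ only, and nothing is differentiated with respect to $T$.
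\end{remark}

Section \ref{per} contains the proofs of Theorems \ref{main}--\ref{unb}, and Section \ref{ivp} the proof of Theorem \ref{dyn}.

\section{Proofs for periodic solutions}\label{per}

We abbreviate $S_\vp u^0,S_\vp p,S_\vp B,S_\vp u^*$ by $u^0_\vp,p_\vp,B_\vp,u^*_\vp$. We put $\sigma:=(T-1)/T$, so that $\A_T=\A_1-\sigma\de_t$ and $\A_T^*=\A_1^*+\sigma\de_t$. Constants $C$ do not depend on $\ve$, $T$ or $\vp$.

\subsection{Integration along characteristics}

If $v\in W_T$, then $v_j$ is Lipschitz along almost every characteristic $y\mapsto(t+\al_j(x,y)/T,y)$. Hence $v$ has traces on the lines $t=\mathrm{const}$ and $x=\mathrm{const}$, bounded by $\|v\|$, and
\begin{equation}\label{green}
\ip{\A_Tv}\psi-\ip v{\A_T^*\psi}=\int_0^1(v^+\cdot A^+\psi^+-v^-\cdot A^-\psi^-)\,dt\quad\text{for }\psi\in C^1(\overline\Omega).
\end{equation}
For $v,k\in X$ it follows that $\ip v{\A_T^*\psi}=\ip k\psi$ for all test functions if and only if $v\in D_T$ and $\A_Tv=k$. (Take first $\psi$ of compact support, and then $\psi$ with arbitrary $\psi^-$.) In particular, differentiating the weak form of the equation for $u^0_\vp$ with respect to $\vp$ gives $p\in D_1$ and $L_1p=0$.

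Let $|F|_T\le1$. The Hahn--Banach theorem in $L^1\times L^1$ gives $h,k\in X$ with
\begin{equation}\label{hk}
\ve F(\psi)=\ip h{\A_T^*\psi}+\ip k\psi,\qquad\|h\|,\|k\|\le\ve .
\end{equation}
Therefore \eqref{weak} is equivalent to
\begin{equation}\label{strong}
u-h\in D_T,\qquad\A_T(u-h)+b(u)=k .
\end{equation}
If $F$ is given by functions $f,g$, then the identity in \eqref{hk} holds with
\begin{equation}\label{expl}
h_j(t,x)=\ve(1-|x-x_j|)\,g_j(t+\al_j(x,x_j)/T),\qquad k=\ve f-\A_Th .
\end{equation}
No derivative of $g$ occurs in $\A_Th$. So $(\ve f,\ve g)\mapsto(h,k)$ is bounded in $L^\infty$ and in $L^1$, uniformly in $T$, and it commutes with shifts.

\subsection{Additional regularity of $u^0$ and existence of $u^*$}

\begin{lemma}\label{reg}
Suppose \eqref{H}. Then $\vp\mapsto p_\vp$ is $C^1$ into $X$. There is a unique test function $u^*$ with \eqref{adj}, and $\vp\mapsto u^*_\vp$ is $C^2$ into $L^1(\Omega)$.
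\end{lemma}

\begin{proof}
Choose a smooth $q$ with $\|q-p\|$ small. For small $|\vp|$ the operator
\[
\M_\vp(v,\mu):=((\A_1+B_\vp)v+\mu q,\ip vq)
\]
is a small perturbation of $\LL_1$. Hence it is invertible, and $\M_\vp^{-1}$ is as smooth in $\vp$ as $B_\vp$, so at least $C^1$. Since $(p_\vp,0)=\ip p{S_{-\vp}q}\,\M_\vp^{-1}(0,1)$, the map $\vp\mapsto p_\vp$ is $C^1$. Therefore $B_\vp$ and $\M_\vp^{-1}$ are $C^2$ in $\vp$.

Let $\Lambda k$ be the second component of $\LL_1^{-1}(k,0)$. Then $\Lambda\in X^*$ and $\Lambda p=1$. Also $\Lambda L_1=0$ on $D_1$, because $L_1p=0$. If $\M_\vp(v,\mu)=(k,0)$, then $\Lambda S_{-\vp}k=\mu\,\Lambda S_{-\vp}q$. Hence $\vp\mapsto\Lambda S_{-\vp}$ is $C^2$ into $X^*$.

Let $\nu$ be the measure on $\overline\Omega$ which represents $\Lambda$ on continuous functions. Its shifts are $C^2$ in the total variation norm, and
\begin{equation}\label{nu}
\int L_1v\cdot d\nu=0\quad\text{for all }v\in D_1\cap C^1(\overline\Omega).
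\end{equation}
Take $v=x\zeta(x/s)\chi(t)$, with $\zeta\in C_c^\infty(-1,1)$, $\zeta(0)=1$ and $\chi$ smooth. As $s\to0$, the functions $L_1v$ converge boundedly and pointwise to $A(0)\chi\mathbf 1_{\{x=0\}}$. So $\nu$ has no mass on $x=0$, and likewise none on $x=1$. In $\Omega$, both $\de_t\nu$ and $\de_x(A\nu)=B^\top\nu-\de_t\nu$ are finite measures. Thus $\nu$ has a density $u^*\in L^1$, and $u^*_\vp$ is $C^2$ into $L^1$.

For $i\le2$ we have $\de_t^iu^*\in L^1$ and $\A_1^*\de_t^iu^*=-\de_t^i(B^\top u^*)\in L^1$. Integration along characteristics gives $\de_t^iu^*\in C([0,1];L^1(\T))$. Since $W^{2,1}(\T)\subset C^1(\T)$, both $u^*$ and $\de_tu^*$ are continuous. By the equation, $u^*\in C^1(\overline\Omega)$. Now \eqref{green} and \eqref{nu} show that $u^*$ is a test function, and $\ip p{u^*}=\Lambda p=1$. The difference of two solutions of \eqref{adj} annihilates all $L_1v+\mu p$, hence all of $X$.
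\end{proof}

\subsection{Reduction to a scalar equation}

For each $\vp$ we add an unknown $\la\in\R$ and a phase condition to \eqref{strong}:
\begin{equation}\label{aux}
u-h\in D_T,\qquad\A_T(u-h)+b(u)+\la p_\vp=k,\qquad\ip{u-u^0_\vp}{p_\vp}=0 .
\end{equation}
By its weak form, this problem depends on $(h,k)$ only through $\ve F$. We write
\[
w:=u-u^0_\vp,\quad v:=w-h,\quad\mu:=\la-\sigma,\quad Q_\vp(w):=b(u^0_\vp+w)-b(u^0_\vp)-B_\vp w .
\]

\begin{lemma}\label{red}
Suppose \eqref{H}. There are $\rho,\delta_0>0$ such that for $\eta\le\rho$, $\|h\|,\|k\|\le\ve$ and every $\vp$, problem \eqref{aux} has exactly one solution $(u,\la)=(\hat u(\vp),\la(\vp))$ with $\|w\|\le\delta_0$. The pair $(v,\mu)\in D_T\times\R$ is $C^1$ in $(\vp,h,k)$, and Lipschitz in $(h,k)$ uniformly in $T$ and $\vp$. Moreover,
\begin{equation}\label{small}
\|v\|+|\mu|+\|\de_\vp v\|+|\de_\vp\mu|\le C\ve .
\end{equation}
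\end{lemma}

\begin{proof}
Let $\LL_{T,\vp}$ be $\LL_T$ with $B_\vp,p_\vp$ in place of $B,p$. It is conjugate to $\LL_T$ by the isometry $S_\vp$, so its inverse is uniformly bounded. Since $\A_Tu^0_\vp+b(u^0_\vp)=-\sigma p_\vp$, problem \eqref{aux} is equivalent to
\[
(w-h,\mu)=\LL_{T,\vp}^{-1}\big(k-B_\vp h-Q_\vp(w),\,-\ip h{p_\vp}\big).
\]
The first component is a fixed point equation for $w$, and the second determines $\mu$. On the ball $\|w\|\le\delta_0$ the map $Q_\vp$ has Lipschitz constant at most $C\delta_0$, and $Q_\vp(0)=0$. Choose first $\delta_0$ and then $\rho$ small. The contraction principle gives existence, uniqueness, Lipschitz dependence on $(h,k)$, and $\|w\|+|\mu|\le C\ve$.

For fixed $T$, the equations \eqref{aux} are $C^1$ in $(v,\mu,\vp,h,k)$ by Lemma \ref{reg}. Their derivative in $(v,\mu)$ is $\LL_{T,\vp}+O(\ve)$, so the implicit function theorem gives $C^1$ dependence. With $'=\de_\vp$ we have $w'=v'\in D_T$ and
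\begin{equation}\label{diff}
\begin{gathered}
(\A_T+\de_ub(u))w'+\mu'p_\vp=-(\de_ub(u)-B_\vp)p_\vp-\mu\,\de_tp_\vp,\\
\ip{w'}{p_\vp}=-\ip w{\de_tp_\vp}.
\end{gathered}
\end{equation}
The right-hand sides are $O(\ve)$, which proves \eqref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pm}

Take $\hat u$ and $\la$ from Lemma \ref{red}. They are $\omega$-periodic by uniqueness.

$(i)$ We have $\A_T^*u^*_\vp=\sigma\de_tu^*_\vp-B_\vp^\top u^*_\vp$. By \eqref{hk} and Lemma \ref{reg}, this gives $\|\Phi\|_{C^1}\le C$. Testing \eqref{aux} with $u^*_\vp$ yields
\begin{equation}\label{key}
\la(\vp)-\sigma+\ve\Phi(\vp)=-\sigma\ip w{\de_tu^*_\vp}-\ip{Q_\vp(w)}{u^*_\vp}.
\end{equation}
By \eqref{small}, $w$ and $w'$ are $O(\ve)$. Since $b\in C^3$, the function $Q_\vp(w)$ and its total $\vp$-derivative are $O(\ve^2)$. By Lemma \ref{reg}, the right-hand side of \eqref{key} is therefore $O(\ve\eta)$ in $C^1$.

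$(ii)$ If $\la(\vp)=0$, then $\hat u(\vp)$ solves \eqref{strong}, and it is locked once $C\rho<\delta$. Conversely, let $u$ be a periodic solution with $\|u-u^0_{\vp_1}\|<\delta$. The function $\chi(\vp):=\ip{u-u^0_\vp}{p_\vp}$ satisfies
\[
|\chi(\vp)|+|\chi'(\vp)+\ip pp|\le C\|u-u^0_\vp\|_1 .
\]
For small $\delta$ it is therefore strictly decreasing on a neighborhood of $\vp_1$ of fixed size, and it has a zero $\vp$ with
\begin{equation}\label{phase}
|\vp-\vp_1|\le C\|u-u^0_{\vp_1}\|_1 .
\end{equation}
Then $(u,0)$ solves \eqref{aux} and $\|u-u^0_\vp\|\le C\delta\le\delta_0$. So $u=\hat u(\vp)$ and $\la(\vp)=0$.

If $\hat u(\vp)=\hat u(\tilde\vp)$, then $\|u^0_\vp-u^0_{\tilde\vp}\|\le C\ve$, so $\vp$ and $\tilde\vp$ are close modulo $\omega$. Both are zeros of the same function $\chi$, hence they agree modulo $\omega$.

$(iii)$ If $\la$ has a zero, then $|\sigma|=|\mu|\le C\ve$ there. So $\tau$ is bounded in both assertions. For bounded $\tau$, part $(i)$ gives
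\begin{equation}\label{scaled}
\|\la/\ve-(\tau-\Phi)\|_{C^1}\le C\ve .
\end{equation}
Now use $(ii)$ and the intermediate value theorem.

$(iv)$ Rescale $F$ so that $|F|_T\le1$. Choose a compact interval $I$ centered at $\vp_0$ on which $|\Phi'|\ge|\Phi'(\vp_0)|/2$. For small $\ve_0$, by \eqref{scaled}, $\la$ is strictly monotone on $I$ and has a zero $\vp_{\ve,T}=\vp_\tau+O(\ve)$ there. Put $u_{\ve,T}:=\hat u(\vp_{\ve,T})$. By \eqref{phase} we can fix $\delta_1$ so that every periodic solution with $\|u-u^0_{\vp_0}\|<\delta_1$ has its phase in $I$. After decreasing $\ve_0$, the solution $u_{\ve,T}$ lies in this ball.

$(v)$ Use \eqref{expl}, decreasing $\ve_0$ if necessary. By uniqueness, $S_s\hat u(\vp)$ is the solution of \eqref{aux} for the data $(\vp+s,S_sh,S_sk)$. Hence $s\mapsto S_sv\in D_T$ is continuous if $f,g$ are continuous, and $C^1$ if they are $C^1$. An element of $W_T$ with norm continuous shifts is continuous, being the uniform limit of its mollifications in $t$, which are Lipschitz. So $\hat u(\vp)$ is continuous. For $C^1$ data the same argument applies to $\de_tv$, and the equation gives $\hat u(\vp)\in C^1$.

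For $C^1$ data, the pair $(\hat u(\vp),\la(\vp))$ belonging to $T$ also solves \eqref{aux} for a period $T'$, with $\ve f$ replaced by $\ve f+(1/T'-1/T)\de_t\hat u(\vp)$. By the Lipschitz dependence in Lemma \ref{red}, the pair is therefore continuous in $T$. Uniform approximation extends this to continuous data. The pair is uniformly Lipschitz in $(\ve,\vp)$, hence jointly continuous. So the unique zero $\vp_{\ve,T}\in I$ and $u_{\ve,T}$ are continuous in $(\ve,T)$. \qed

\subsection{Invertibility of the decoupled problem}

For the rest of Section \ref{per} we suppose \eqref{two}. Split $B=B^d+B^o$ into its diagonal and off-diagonal parts, and put
\begin{align*}
E_j(t,x,y)&:=\exp\int_x^y\frac{B_{jj}(t+\al_j(x,z)/T,z)}{a_j(z)}\,dz,\\
(\D_Tk)_j(t,x)&:=\int_{x_j}^x\frac{E_j(t,x,y)}{a_j(y)}\,k_j(t+\al_j(x,y)/T,y)\,dy .
\end{align*}
The solution of $(\A_T+B^d)v=k$ with $v^-=\xi$ is
\begin{equation}\label{rep}
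v_j(t,x)=E_j(t,x,x_j)\,\xi_j(t+\al_j(x,x_j)/T)+(\D_Tk)_j(t,x).
\end{equation}
Put $\gamma:=R(\D_Tk)^++g$. The boundary condition $v^-=Rv^++g$ is then equivalent to
\begin{align}
\xi_2(t)&=r_2E_1(t,1,0)\,\xi_1(t+\al_1(1,0)/T)+\gamma_2(t),\label{b2}\\
\xi_1(t)&=[Z_T\xi_1](t)+\gamma_1(t)+r_1E_2(t,0,1)\,\gamma_2(t+\al_2(0,1)/T).\label{b1}
\end{align}
Here $Z_T$ is the weighted shift on $L^\infty(\T)$ given by
\[
[Z_T\xi_1](t+\theta/T):=c_T(t)\xi_1(t),\qquad c_T(t):=r_1r_2E_2(t+\theta/T,0,1)\,E_1(t+\al_1(0,1)/T,1,0).
\]
The functions $c_T$ are bounded in $C^1$, and $c_T\to c$ uniformly as $T\to1$.

\begin{lemma}\label{smooth}
(i) For $v\in W_T$ the function $\D_TB^ov$ has Lipschitz norm at most $C\|v\|_{W_T}$. It is $C^1$ if $v$ and $\A_Tv$ are continuous.

(ii) Suppose condition (a). For $T$ near $1$ the operator $\A_T+B^d:D_T\to X$ has a uniformly bounded inverse $G_T$, and (i) also holds for $J_T:=G_TB^o$ in place of $\D_TB^o$.
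\end{lemma}

\begin{proof}
$(i)$ The $j$th component is $\int_{x_j}^xe(t,x,y)\,v_l(t+\al_j(x,y)/T,y)\,dy$, with $l\ne j$ and $e\in C^1$. First let $v$ be mollified in $t$. Along the path of integration,
\[
\frac{d}{dy}v_l=\frac1T\Big(\frac1{a_j}-\frac1{a_l}\Big)\de_tv_l+\frac{(\A_Tv)_l}{a_l}.
\]
The bracket is $C^1$ and has no zeros. Solving for $\de_tv_l$ and integrating by parts in $y$, we get $\|\de_t\D_TB^ov\|\le C\|v\|_{W_T}$. The equation $(\A_T+B^d)\D_TB^ov=B^ov$ bounds the $x$-derivative. Now remove the mollification, which commutes with $\A_T$. If $v$ and $\A_Tv$ are continuous, the mollifications are $C^1$ and converge in $W_T$, so their images converge in $C^1$.

$(ii)$ By (a), either $\max|c^{(m)}|<1$ or $\min|c^{(m)}|>1$. So for $T$ near $1$ either $\|Z_T^m\|$ or $\|Z_T^{-m}\|$ is at most a constant less than $1$. A Neumann series shows that $(I-Z_T)^{-1}$ exists and is uniformly bounded. With \eqref{rep}--\eqref{b1} this gives $G_T$. Moreover,
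\[
S_s(I-Z_T)^{-1}=(I-S_sZ_TS_{-s})^{-1}S_s,
\]
and $s\mapsto S_sZ_TS_{-s}$ is $C^1$ in operator norm, with uniformly bounded derivative. Hence $(I-Z_T)^{-1}$ is uniformly bounded on Lipschitz functions and preserves $C^1$. Combine this with $(i)$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\emph{(a) implies (b).} We first show that $\|v\|+|\mu|\le C\|\LL_T(v,\mu)\|$ for $T$ near $1$. If not, there are $T_i\to1$ and $(v_i,\mu_i)$ with $\|v_i\|+|\mu_i|=1$ and $\LL_{T_i}(v_i,\mu_i)\to0$. The identity
\[
\ip{L_Tv+\mu p}{u^*}=\sigma\ip v{\de_tu^*}+\mu
\]
gives $\mu_i\to0$. Hence $v_i+J_{T_i}v_i=G_{T_i}L_{T_i}v_i\to0$. The $v_i$ are bounded in $W_{T_i}$. By Lemma \ref{smooth} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous $v$ with $\|v\|=1$. Passing to the limit in the weak form, we get $v\in D_1$, $L_1v=0$ and $\ip vp=0$. Then $v=-J_1v$ is $C^1$, so it is a multiple of $p$ by \eqref{two}. Thus $v=0$, a contradiction.

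It remains to prove surjectivity. The equation $\LL_T(v,\mu)=(k,s)$ is equivalent to
\[
\big((I+J_T)v+\mu G_Tp,\ \ip vp\big)=(G_Tk,s),\qquad(v,\mu)\in X\times\R .
\]
By Lemma \ref{smooth}, $J_T^2$ is compact on $X$. Nikolskii's criterion \cite[Theorem XIII.5.2]{KA} states that then $I+J_T$ is Fredholm of index zero. So the operator on the left is Fredholm of index zero. It is injective, hence surjective.

\emph{(b) implies (c).} This follows from Theorem \ref{main}$(iv)$ and Remark \ref{examples}.

\emph{(c) implies (a).} Suppose that (a) fails. Then $r_1r_2\ne0$. We claim that there are $t_0$, $V$ and positive integers $m_1<m_2<\cdots$ with
\begin{equation}\label{rec}
\big|\log|c^{(m_l)}(t_0)|\big|\le V\quad\text{for all }l .
\end{equation}
If $\theta$ is rational with denominator $m$, choose $t_0$ with $|c^{(m)}(t_0)|=1$ and put $m_l=lm$. If $\theta$ is irrational, then $\log|c|$ has mean zero by Remark \ref{nonres}. The Denjoy--Koksma inequality \cite[Chapter VI]{Her} states that $|\sum_{j=0}^{m-1}\zeta(t+j\theta)-m\int_\T\zeta|\le\operatorname{Var}\zeta$ whenever $m$ is the denominator of a convergent of $\theta$. With $\zeta=\log|c|$ this gives \eqref{rec}.

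Next we construct the forcing. Fix a countable dense set $\mathcal T$ of periods $T$ for which $\theta/T$ is irrational. There is a measurable $g_1:\T\to\{-1,1\}$ such that
\begin{equation}\label{baire}
\operatorname{meas}\{t\in I:\ g_1(t+j\theta/T)=s_j\text{ for }1\le j\le m\}>0
\end{equation}
for all $T\in\mathcal T$, all open intervals $I\neq\emptyset$ and all finite sequences of signs $s_j$. Indeed, the functions with values $\pm1$ form a complete metric space under $\|\cdot\|_1$. Each condition \eqref{baire} defines an open subset. This subset is dense, since we may modify $g_1$ on $m$ disjoint translates of an arbitrarily short subinterval of $I$. It suffices to consider intervals with rational endpoints, so Baire's theorem applies.

Put $g=(g_1,0)$. The function $\vp\mapsto\ip p{u^*_\vp}$ has mean zero and equals $1$ at $\vp=0$. Hence for at least one of the choices $f=0$ and $f=p$ the $C^1$ function $\Phi$ is not constant. Fix such an $f$, and $\vp_0$ with $\Phi'(\vp_0)\ne0$.

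By (c) there are periodic solutions $u_i$ for parameters $(\ve_i,T_i)\to(0,1)$ in the cone, with $T_i\in\mathcal T$, and phases $\vp_i$ such that $w_i:=(S_{-\vp_i}u_i-u^0)/\ve_i$ satisfies $\|w_i\|\le M$. Dropping the index $i$, we have
\[
(\A_T+B^d)w=-B^ow+S_{-\vp}f+(\sigma/\ve)p+O(\ve),\qquad w^-=Rw^++S_{-\vp}g .
\]
Here $\sigma/\ve$ and $\|w\|_{W_T}$ are bounded. By \eqref{b1} and Lemma \ref{smooth}$(i)$, the first component $\xi$ of $w^-$ satisfies $|\xi|\le M$ and
\begin{equation}\label{jump}
\xi(t+\theta/T)=c_T(t)\xi(t)+g_1(t+\theta/T-\vp)+q(t)+O(\ve)\quad\text{a.e.},
\end{equation}
where the functions $q=q_i$ are equicontinuous.

Fix $m=m_l$, and put $d_0:=1$ and $d_j:=1/c^{(j)}(t_0)$. By \eqref{baire} there are points $t^\pm$ within $1/i$ of $t_0$ with
\[
g_1(t^\pm+j\theta/T-\vp)=\pm\sgn d_j\quad\text{for }1\le j\le m,
\]
whose translates by multiples of $\theta/T$ avoid the exceptional null sets. Put $\Delta_j:=\xi(t^++j\theta/T)-\xi(t^-+j\theta/T)$. Then $|\Delta_j|\le2M$, and \eqref{jump} gives
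\[
d_{j+1}\Delta_{j+1}-d_j\Delta_j=2|d_{j+1}|+o(1)\quad\text{as }i\to\infty,\qquad0\le j<m .
\]
Summation yields $\sum_{j=1}^m|d_j|\le M(1+|d_m|)$. By \eqref{rec}, $le^{-V}\le M(1+e^V)$ for all $l$, which is impossible. \qed

\subsection{Proof of Theorem \ref{unb}}

$(i)$ Replace $b_j$ by $\chi(u)b_j+(1-\chi(u))s_ja_ju_j^2$, where $s_j=\pm1$ and $\chi\in C_c^\infty(\R^2)$ equals one on the given ball. An integrable solution satisfies the boundary conditions a.e. Along almost every characteristic it solves $du_j/dx=-s_ju_j^2+O(1)$ on all of $[0,1]$. Since it does not blow up there, $-s_ju_j(t,0)$ and $s_ju_j(t,1)$ are bounded above.

If $g_1$ is unbounded above, choose $s_1=-1$ and $s_2$ with $s_2r_1\ge0$. Then $\ve g_1=u_1(\cdot,0)-r_1u_2(\cdot,0)$ is bounded above, a contradiction. If $g_1$ is unbounded below, reverse both signs. For $g_2$, argue in the same way at $x=1$.

$(ii)$ Condition \eqref{glob} implies (a), hence \eqref{H}. Let $W_T^1$ and $D_T^1$ be the $L^1$ versions of $W_T$ and $D_T$. Let $\mathcal B$ be the convex set of measurable matrix functions $\tilde B$ on $\Omega$ with $\tilde B(t,x)$ in the closed convex hull of $\de_ub(x,\R^2)$.

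\emph{Step 1: the decoupled problem.} Formulas \eqref{rep}--\eqref{b1} hold with any $\tilde B\in\mathcal B$ in place of $B$. The gain is bounded by the left-hand side of \eqref{glob}. So $\tilde G:=(\A_T+\tilde B^d)^{-1}$ is uniformly bounded in $L^1$ and in $L^\infty$. Moreover,
\begin{equation}\label{trans}
\|\tilde G\tilde B^ov\|\le C\|v\|_{W_T^1}.
\end{equation}
Indeed, $|v_l(t,x)|\le\zeta(t+\al_l(x,0)/T)$ for some $\zeta\in L^1(\T)$ with $\|\zeta\|_1\le C\|v\|_{W_T^1}$. Since $a_1\ne a_2$, a change of variables bounds the integral of this majorant along any characteristic of the other family by $C\|\zeta\|_1$.

\emph{Step 2: the coupled problem.} Let $\tilde\LL$ be $\LL_T$ with $\tilde B\in\mathcal B$ in place of $B$. We claim that $\tilde\LL$ has a uniformly bounded inverse in both $L^1$ and $L^\infty$ if $\|\tilde B-B\|_1$ and $|T-1|$ are small.

First let $\tilde B=B$. For $k\in L^1$ we have $L_T(G_Tk-J_TG_Tk)=k-B^oJ_TG_Tk$. The last term is bounded by $C\|k\|_1$ by \eqref{trans}, so \eqref{H} gives a uniformly bounded right inverse in $L^1$. Elements of the kernel are bounded by \eqref{trans}, so they vanish. As a by-product, $\M_\vp$ in Lemma \ref{reg} is invertible in $L^1$, and the argument given there shows that $u^*_\vp$ is $C^2$ into $(L^1)^*=L^\infty$.

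In general, $\tilde\LL(v,\mu)=(k,s)$ implies $v=\tilde G(k-\mu p-\tilde B^ov)$. Hence
\begin{equation}\label{split}
\|v-\tilde Gk\|\le C(\|v\|_{W_T^1}+|\mu|),
\end{equation}
and so
\[
\|(\tilde B-B)v\|_1\le C\|k\|_1+C\|\tilde B-B\|_1(\|v\|_{W_T^1}+|\mu|).
\]
Inserting this into the estimate for $\LL_T$ gives the a priori estimate for $\tilde\LL$ in $L^1$. The estimate in $L^\infty$ then follows from \eqref{split}. The method of continuity along the segment from $B$ to $\tilde B$ proves the claim. By conjugation it also holds with $B_\vp,p_\vp$ in place of $B,p$.

\emph{Step 3: the reduction.} Consider \eqref{aux} with \eqref{expl} and with $D_T^1$ in place of $D_T$. Take two solutions in a small $L^1$ ball around $u^0_\vp$, for possibly different data. Their difference solves a linear problem as in Step 2. So solutions in this ball are unique and Lipschitz in $(\ve f,\ve g)$, in both norms. In particular $\|w\|_1+|\mu|\le C\ve$.

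For bounded $f,g$, the implicit function theorem in $X$ gives a branch starting at $\ve=0$. It is Lipschitz in $X$, so it continues as long as it stays in the $L^1$ ball. It therefore exists on an $\ve$-interval depending only on $\|f\|_1+\|g\|_1$, and it is $C^1$ in $\vp$. For integrable $f,g$ we obtain the solution as the limit for truncated data.

We now estimate \eqref{key} uniformly in the truncation, for bounded $\tau$. Let $\beta>0$. Split the data into a bounded part and a part which is small in $L^1$. By Step 2, $w/\ve$ is the sum of a function bounded by some $C_\beta$ and a function of $L^1$ norm at most $\beta$. The same holds for $w'/\ve$ by \eqref{diff}, whose right-hand sides are at most $C(|w|+\ve)$ pointwise and $C\ve$, respectively. Further,
\[
|Q_\vp(w)|+\Big|\frac d{d\vp}Q_\vp(w)\Big|\le C\min(1,|w|)\,(|w|+|w'|).
\]
The $L^1$ norm of the right-hand side is at most $C\ve(C_\beta\ve+\beta)$, hence $o(\ve)$. The first term on the right of \eqref{key} is $O(\ve^2)$ in $C^1$, because $\de_t^2u^*$ is bounded.

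So $\la/\ve-(\tau-\Phi)\to0$ in the Lipschitz norm as $\ve\to0$, and this persists in the limit of the truncations. The proof of Theorem \ref{main}$(iv)$ now applies with $\vp_{\ve,T}=\vp_\tau+o(1)$, since \eqref{phase} involves only the $L^1$ norm. \qed

\section{Proofs for the initial-boundary value problem}\label{ivp}

In this section we suppose \eqref{ass}, \eqref{wp} and \eqref{orb}.

\subsection{Linear estimates}

For bounded $\tilde B,k$ and $y\in Y$, the problem $(\A_T+\tilde B)v=k$, $v^-=Rv^+$, $v(0)=y$ has a unique solution, and
\begin{equation}\label{basic}
\|v(t)\|\le C_N(\|y\|+\|k\|)\quad\text{for }0\le t\le N .
\end{equation}
The constant depends only on $N$ and on a bound for $\|\tilde B\|$. For $k=0$ the same estimate holds in $L^1(0,1)$. These standard facts follow by integration along characteristics and Gronwall's inequality, on time steps shorter than the transit times. Likewise, the semilinear problem for $u-h$ is uniquely solvable as long as its solution stays bounded.

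Let $U(t,s)$ be the evolution operator of $L_1v=0$ on $Y$. Then $U(t,s)p(s)=p(t)$.

\begin{lemma}\label{lin}
There are uniformly bounded $\ell_s\in Y^*$ and a constant $C_0$ such that $\ell_sp(s)=1$ and
\[
\|U(t,s)-p(t)\ell_s\|\le C_0e^{-\kappa_0(t-s)}\quad\text{for }t\ge s .
\]
\end{lemma}

\begin{proof}
By forward uniqueness and periodicity, $p(t)\ne0$ for all $t$, and $t\mapsto u^0(t)$ is injective modulo $\omega$. So $\Gamma$ is an embedded $C^1$ curve, and
\[
\dist(u^0(t)+y,\Gamma)=\dist(y,\R p(t))+o(\|y\|).
\]
Let $y\in C_c(0,1)$. The unforced solution with value $u^0(s)+\beta y$ at time $s$ equals $u^0(t)+\beta U(t,s)y+O(\beta^2)$ at time $t$. Letting $\beta\to0$ in \eqref{orb} gives
\begin{equation}\label{quot}
\dist(U(t,s)y,\R p(t))\le Ce^{-\kappa_0(t-s)}\|y\| .
\end{equation}
Every $y\in Y$ is an $L^1$ limit of functions in $C_c(0,1)$ of norm at most $\|y\|$. Since $U(t,s)$ is continuous in $L^1$, \eqref{quot} holds for all $y\in Y$.

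Put $P:=U(s+1,s)$. Since $(P-I)p(s)=0$, \eqref{quot} gives $\|P^{i+1}-P^i\|\le Ce^{-\kappa_0i}$. So $P^i$ converges at this rate. By \eqref{quot} the limit has the form $p(s)\ell_s$, and it fixes $p(s)$. Finally, write $U(t,s)=U(t,s+i)P^i$ with $i=\lfloor t-s\rfloor$.
\end{proof}

Put $\beta_T:=|T-1|+\sup_{|s|\le|T-1|}\|S_sp-p\|$, so that $\beta_T\to0$ as $T\to1$. If $(\A_T+B_\vp)v=\mu p_\vp+k$, $v^-=Rv^+$ and $v(0)=y$, then
\begin{equation}\label{comp}
\|v(t)-U(\vp+Tt,\vp)y-\mu t\,p(\vp+t)\|\le C_N\big(\|k\|+\beta_T(\|y\|+|\mu|)\big)\quad\text{for }0\le t\le N .
\end{equation}
Indeed, $\tilde v(t):=U(\vp+Tt,\vp)y+\mu t\,p(\vp+Tt)$ solves $(\A_T+B(\vp+Tt))\tilde v=\mu p(\vp+Tt)/T$. Apply \eqref{basic} to $v-\tilde v$.

\subsection{Invertibility of $\LL_T$}

\begin{lemma}\label{stabH}
Condition \eqref{H} holds.
\end{lemma}

\begin{proof}
Let $P_T$ be the time-one map of $L_Tv=0$, and put $\Pi:=p(0)\ell_0$ and $\Pi':=I-\Pi$. By \eqref{comp} and Lemma \ref{lin},
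\[
\limsup_{T\to1}\|P_T^N-\Pi\|\le C_0e^{-\kappa_0N}\quad\text{for every }N .
\]
We have $P_T\Pi-\Pi=P_T(\Pi-P_T^N)+(P_T^{N+1}-\Pi)$ with $N$ arbitrary. Hence $P_T\Pi\to\Pi$ in norm as $T\to1$, and likewise $\Pi P_T\to\Pi$. With $P_T':=\Pi'P_T\Pi'$ it follows that $P_T=\Pi+P_T'+o(1)$ and $P_T^N=\Pi+(P_T')^N+o(1)$. So $\|(P_T')^N\|\le1/2$ for a fixed large $N$ and all $T$ near $1$. Thus $I-P_T'$ has a uniformly bounded inverse on $\Pi'Y$.

Let $v$ solve $L_Tv=-\mu p$ on $0<t<1$, with $v(0)=sp(0)+y$ and $y\in\Pi'Y$. By \eqref{comp}, the map
\begin{equation}\label{tri}
(\mu,y,s)\mapsto\big(\ell_0(v(0)-v(1)),\ \Pi'(v(0)-v(1)),\ \ip vp\big)
\end{equation}
differs by $o(1)$ in norm from
\[
(\mu,y,s)\mapsto\big(\mu,\ (I-P_T')y,\ s\ip pp+l_T(\mu,y)\big),
\]
where the functionals $l_T$ are uniformly bounded. This map is triangular, so \eqref{tri} has a uniformly bounded inverse for $T$ near $1$.

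An element of $D_T$ is the same as a solution on $0<t<1$ with $v(0)=v(1)$. After subtracting the solution of $L_Tv=k$ with zero initial value, inverting $\LL_T$ is therefore the same as inverting \eqref{tri}.
\end{proof}

\subsection{Proof of Theorem \ref{dyn}}

By Lemma \ref{stabH}, Theorem \ref{main} and Lemmas \ref{reg} and \ref{red} apply. In particular,
\[
\beta_T\le C\eta,\qquad|\la|\le C\eta,\qquad|\la'|\le C\ve .
\]
Let $\hat y(\vp)$ be the trace of $\hat u(\vp)-h$ at $t=0$. By \eqref{small}, $\hat y'(\vp)=p(\vp)+O(\ve)$. Fix an integer $N\geq1$ with $C_0e^{-\kappa_0N/2}\le1/4$. From now on, constants may depend on $N$.

$(i)$ Put $\phi_0:=\vp$ and define recursively
\[
y_i:=(u-h)(iN)-\hat y(\phi_i),\qquad\la_i:=\la(\phi_i),\qquad\phi_{i+1}:=\phi_i+N\la_i+\ell_{\phi_i}y_i .
\]
Write $m_i:=|\la_i|+\|y_i\|$. Then $|\phi_{i+1}-\phi_i|\le Cm_i$ and $\|y_0\|\le d\le\delta+C\ve$.

Suppose that $\|y_i\|\le\delta_2$, where $\delta_2$ is a small constant. The function $e:=S_{iN}u-\hat u(\phi_i)$ satisfies
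\[
\A_Te+b(\hat u(\phi_i)+e)-b(\hat u(\phi_i))=\la_ip_{\phi_i},\qquad e^-=Re^+,\qquad e(0)=y_i .
\]
By \eqref{basic} and continuation, $e$ exists on $[0,N+1]$ and is bounded there by $Cm_i$. Hence
\[
(\A_T+B_{\phi_i})e=\la_ip_{\phi_i}+O((\ve+m_i)m_i).
\]
Now \eqref{comp} and Lemma \ref{lin} give
\[
\|e(N)-(\phi_{i+1}-\phi_i)p(\phi_i)\|\le\tfrac14\|y_i\|+C(\eta+m_i)m_i .
\]
On the other hand,
\[
\hat y(\phi_{i+1})-\hat y(\phi_i)=(\phi_{i+1}-\phi_i)p(\phi_i)+O((\ve+m_i)m_i).
\]
Since $y_{i+1}=e(N)+\hat y(\phi_i)-\hat y(\phi_{i+1})$, we obtain for small $\delta_2$ and $\rho$
\begin{equation}\label{step}
\|y_{i+1}\|\le\tfrac14\|y_i\|+C(\eta+m_i)m_i\le\tfrac12\|y_i\|+C_1\eta|\la_i| .
\end{equation}
For small $\delta$ and $\rho$ it follows by induction that $\|y_i\|\le\delta_2$ for all $i$. So $u$ is global.

Next, $|\la_{i+1}-\la_i|\le C\eta m_i$. Together with \eqref{step} this gives, for small $\rho$,
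\begin{align*}
\|y_{i+1}\|-4C_1\eta|\la_{i+1}|&\le(\tfrac12+C\eta^2)\|y_i\|-(3-C\eta)C_1\eta|\la_i|\\
&\le\tfrac23\big(\|y_i\|-4C_1\eta|\la_i|\big).
\end{align*}
Therefore
\begin{equation}\label{cone}
\|y_i\|\le4C_1\eta|\la_i|+(2/3)^i\|y_0\| .
\end{equation}
Let $\phi$ be piecewise linear with $\phi(iN)=\phi_i$. For $iN<t<(i+1)N$ we have
\[
|\phi'(t)-\la_i|\le C\|y_i\|,\qquad|\la(\phi(t))-\la_i|\le C\eta m_i,\qquad\|u-\hat u(\phi(t))\|_{[t]}\le Cm_i .
\]
The second inequality and \eqref{cone} give $m_i\le C(|\la(\phi(t))|+(2/3)^i\|y_0\|)$. Hence \eqref{d1} and \eqref{d2} hold with $\kappa=N^{-1}\log(3/2)$, and even with $\|y_0\|$ in place of $d$. We rewrite \eqref{d2} as
\begin{equation}\label{ode}
\phi'=\vartheta(t)\la(\phi)+\zeta(t),\qquad|\vartheta-1|\le C\eta\le\tfrac12,\qquad|\zeta(t)|\le C\|y_0\|e^{-\kappa t}.
\end{equation}

$(ii)$ Suppose that $\phi(t_1)=\vp_*$ is a zero of $\la$. We have $|\phi'|\le C\ve|\phi-\vp_*|+|\zeta|$, and $C\ve\le\kappa/2$ for small $\rho$. Gronwall's inequality, applied backward from $t_1$, gives
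\[
|\phi(0)-\vp_*|\le\int_0^{t_1}e^{C\ve t}|\zeta(t)|\,dt\le Cd .
\]
So $\phi$ never reaches zeros of $\la$ farther than $Cd$ from $\phi(0)$. The zero set is nonempty and periodic, so $\phi$ is bounded.

Suppose that $\liminf\phi<\limsup\phi$. Strictly between these numbers choose an interval on which $\la\ge0$ throughout or $\la\le0$ throughout. Then $\phi$ crosses this interval in both directions at arbitrarily late times. By \eqref{ode}, this contradicts $\int_0^\infty|\zeta|<\infty$. Hence $\phi$ converges, and by \eqref{ode} its limit $\vp_\infty$ is a zero of $\la$. By \eqref{d1}, $\|u-\hat u(\vp_\infty)\|_{[t]}\to0$.

$(iii)$ Now $\la$ has no zeros. Put $\Theta(\vp):=\int_0^\vp ds/\la(s)$, so that $\Theta(\vp)-\vp\,\Theta(1)$ is bounded. By \eqref{ode}, $\Theta(\phi(t))-\int_0^t\vartheta$ is bounded as well. Divide by $t$.

$(iv)$ Suppose that $(\vp-\vp_*)\la(\vp)<0$ in a punctured neighborhood of $\vp_*$. Apply $(i)$ with $\phi(0)=\vp_*$ and small $d$. As long as $\phi$ stays in this neighborhood, $\frac d{dt}|\phi-\vp_*|\le|\zeta|$. Hence $|\phi-\vp_*|\le Cd$ for all $t$, and $\phi\to\vp_*$ by the proof of $(ii)$. By \eqref{d1},
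\[
\|u-\hat u(\vp_*)\|_{[t]}\le C(|\phi(t)-\vp_*|+de^{-\kappa t}),
\]
so $\hat u(\vp_*)$ is asymptotically stable. If $\kappa_*:=-\la'(\vp_*)/4>0$, then for small $d$
\[
\frac d{dt}|\phi-\vp_*|\le-\kappa_*|\phi-\vp_*|+|\zeta| .
\]
Since $\kappa_*\le\kappa/2$, this gives $\|u-\hat u(\vp_*)\|_{[t]}\le Cde^{-\kappa_*t}$.

In the remaining cases, $\la>0$ immediately to the right of $\vp_*$, or $\la<0$ immediately to the left. The two cases are symmetric, so consider the first. Since $\hat u'(\vp)=p_\vp+O(\ve)$, we can fix $r>0$ with $\la>0$ on $(\vp_*,\vp_*+r]$ and $\|\hat u(\vp_*+r)-\hat u(\vp_*)\|\ge r\|p\|/2$. For $\vp\in(\vp_*,\vp_*+r)$ take the solution with $(u-h)(0)=\hat y(\vp)$. Then $y_0=0$, so $\zeta=0$ and $\|u-\hat u(\vp_*)\|_{[0]}\le C(\vp-\vp_*)$. By \eqref{ode}, $\phi$ reaches $\vp_*+r$ at some time $t$. At this time \eqref{d1}, with $\|y_0\|$ in place of $d$, gives
\[
\|u-\hat u(\vp_*)\|_{[t]}\ge r\|p\|/2-C\ve r\ge r\|p\|/4 .
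\]
Since $\vp$ can be arbitrarily close to $\vp_*$, the solution $\hat u(\vp_*)$ is unstable.

Finally, by \eqref{scaled}, $\la'(\vp_{\ve,T})$ has the sign of $-\Phi'(\vp_0)$. This proves the assertion about $u_{\ve,T}$. \qed

\end{document}
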